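\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HOM}{\mathcal{H}om}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\G}{\mathbb G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\E}{\mathsf E}
\newcommand{\Y}{\mathcal Y}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\et}{\mathrm{et}}
\newcommand{\eh}{\mathrm{eh}}
\newcommand{\example}{\medskip\noindent{\it Example. }}

\begin{document}

\title{The toric part of the Picard functor of a proper morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

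\begin{abstract}
We determine the homomorphisms from a group of multiplicative type to the
Picard functor of an arbitrary proper morphism, extending Geisser's theorem
on the maximal torus over a perfect field. The proof rests on an isomorphism
$\Ext^2_X(\G_m,\G_m)\cong H^2_\eh(X,\Z)$. This answers a question of Geisser
in degree $2$, and we show that the answer is negative in every higher degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:X\to S$ be a proper morphism, and $\Pic_{X/S}=R^1f_*\G_m$ its Picard
functor. If $S$ is the spectrum of a perfect field $k$, then Geisser
\cite[Thm.~1]{geisser} proved that
$$H^1_\et(X_{\bar k},\Z)\cong\Hom_{\bar k}(\G_m,\Pic_{X/k}),$$
which determines the maximal torus of the Picard variety. Over a general base,
$\Pic_{X/S}$ need not be representable and the toric rank of its fibers jumps,
but one can still ask for its cocharacters. More generally, let $M$ be an
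$S$-group of multiplicative type and of finite type, with character sheaf
$M^\vee$. For every $S$-scheme $T$ there is a natural map
$$\theta:H^1_\et(X_T,M^\vee)\to\Ext^1_{X_T}(M,\G_m)\to\Hom_T(M,\Pic_{X/S}).$$
For a topology $\tau$, let $R^1_\tau f_*M^\vee$ be the $\tau$-sheaf associated
to $T\mapsto H^1_\et(X_T,M^\vee)$. Our main result uses the eh-topology of
\cite{eh}, which is generated by \'etale covers and abstract blow-ups.

\begin{theorem}\label{main}
Let $f:X\to S$ be any proper morphism.

a) $\HOM_S(M,\Pic_{X/S})$ is an eh-sheaf, and $\theta$ induces an isomorphism
$$R^1_\eh f_*M^\vee\cong\HOM_S(M,\Pic_{X/S}).$$

b) If $M$ is finite, or if $f$ is flat and of finite presentation, then
$\theta$ already induces an isomorphism
$R^1_\et f_*M^\vee\cong\HOM_S(M,\Pic_{X/S})$.
\end{theorem}

For $M=\G_m$ over a field this is Geisser's theorem. For finite $M$ and flat
$f$ with $f_*\O_X=\O_S$ universally, the fppf form of b) is due to Raynaud
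\cite[Prop.~6.2.1]{raynaud}. These proofs use points or local sections of $f$
to kill a class in $\Ext^2(M,f_*\G_m)$. In general this class is nonzero:
b) fails for the resolution of a normal surface. Properness cannot be dropped
from a), even over a field. Both examples are given below.

Over a noetherian base, the answer can be read off from the fibers. Fix a
prime $\ell$, not necessarily invertible on $S$. We call an element $c$ of
$\varprojlim_nH^0(S,R^1f_*\Z/\ell^n)$ \emph{integral} if, for every geometric
point $\bar s$ of $S$, its stalk $c_{\bar s}$ lies in the subgroup
$H^1_\et(X_{\bar s},\Z)$ of $H^1_\et(X_{\bar s},\Z_\ell)$.

\begin{theorem}\label{fibers}
If $S$ is noetherian and $f$ is proper, then restriction to the subgroups
$\mu_{\ell^n}$ identifies $\Hom_S(\G_m,\Pic_{X/S})$ with the group of integral
elements of $\varprojlim_nH^0(S,R^1f_*\Z/\ell^n)$.
\end{theorem}

To prove these results we compute the group containing the obstruction.
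In the Remark following the proof of \cite[Thm.~1]{geisser}, Geisser asks
whether $\Ext^i_X(\G_m,\G_m)$ is isomorphic to $H^i_\eh(X,\Z)$ for $X$ proper
over an algebraically closed field. We find the exact range in which this holds.

\begin{theorem}\label{ext}
a) For every scheme $X$ and $i\leq2$ there is a natural isomorphism
$\Ext^i_X(\G_m,\G_m)\cong H^i_\eh(X,\Z)$, compatible with the maps from
$H^i_\et(X,\Z)$.

b) For every algebraically closed field $k$ and every $i\geq3$, there is a
normal projective variety $X$ of dimension $i$ over $k$ such that
$\Ext^i_X(\G_m,\G_m)$ is torsion and $H^i_\eh(X,\Z)$ is not.
\end{theorem}

Here $\Ext$ is taken on the big \'etale site, as in the published version of
\cite{geisser}. The fppf site gives the same groups; we do not consider the
fpqc site used in the corrected version.

Our method for computing $\Ext$ groups goes back to Breen \cite{breen}. Passing
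through nilpotent thickenings, completion and approximation is also the
strategy of Ribeiro and Rosengarten \cite{rr} for $\Ext^2(A,\G_m)$, with $A$
an abelian scheme. The argument for blow-ups is modeled on pro-cdh descent in
$K$-theory \cite{kst} and motivic cohomology \cite{em,bouis}, and uses formal
GAGA for gerbes as in Kresch and Mathur \cite{km}.

\medskip
{\it Notation:} All schemes are quasi-compact and quasi-separated. Sheaves on
$S$ are defined on the $S$-schemes of finite presentation, and the topology is
the \'etale topology unless another is indicated. An \emph{abstract blow-up}
consists of a proper map $\pi:X'\to X$ and a closed subscheme $Z\subseteq X$,
both of finite presentation, such that $\pi$ is an isomorphism over $X-Z$. It
gives the eh-cover $\{X',Z\}$, and we write $Z'=\pi^{-1}(Z)$. Over a noetherian
base, isomorphisms of eh-sheaves are detected by the stalks at strictly
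henselian valuation rings \cite[Thms.~2.3, 2.6]{gk}. A functor is
\emph{continuous} if it turns cofiltered limits of schemes with affine
transition maps into colimits. \'Etale and eh-cohomology with constant
coefficients, and $H^i(-,\G_m)$, are continuous \cite[VI 8.7, VII 5]{sga4}.
We put $\E^i(X)=\Ext^i_X(\G_m,\G_m)$ and
$H^1(X,\Z_\ell)=\varprojlim H^1(X,\Z/\ell^n)$.

\section{Extensions of the multiplicative group}

Let $\F$ be the category of all functors from finitely generated free abelian
groups to abelian groups, and $I\in\F$ the inclusion. By the theorem of Breen
and Deligne \cite[Thm.~4.10]{scholze}, an abelian group $A$ has a functorial
resolution whose terms are finite sums of groups $\Z[A^r]$. In particular we
get a projective resolution $P_\bullet\to I$, and $\Hom_\F(P_a,F)$ is a finite
sum of values of $F$.

For a finitely generated abelian group $N$, let $D=\Spec\Z[N]$ and
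$X[N]=X\times D$. Applying the resolution to the sheaf $D$ we obtain, for every
bounded below complex of sheaves $K$, a spectral sequence
\begin{equation}\label{bd}
E_2^{a,b}=\Ext^a_\F\bigl(I,\,L\mapsto H^b(X[L\otimes N],K)\bigr)
\Rightarrow\Ext^{a+b}_X(D,K).
\end{equation}
Hence $\Ext^i_X(D,\G_m)$ is continuous in $X$, and can be computed in the fppf
topology. Moreover, if the cohomology sheaves of $K$ in degrees $<m$ vanish on
the small \'etale sites of all $X[L\otimes N]$, then
\begin{equation}\label{low}
\Ext^i_X(D,K)=0\quad(i<m),\qquad\Ext^m_X(D,K)=\Hom_X(D,\mathcal H^mK).
\end{equation}
As fppf sheaves, $\HOM(D,\G_m)=N$ and $\mathcal Ext^1(D,\G_m)=0$
\cite[VIII 1.5]{sga3}, \cite[VIII 3.3.1]{sga7}. As in \cite{geisser}, this gives
\begin{equation}\label{one}
\Ext^i_X(D,\G_m)=H^i(X,N)\qquad(i=0,1).
\end{equation}

\begin{lemma}\label{functor}
a) $\Ext^a_\F(I,I)$ is finite for $a>0$.

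b) If $F$ is constant, or if $F(L)=A\otimes\Z[L\otimes N]$ for an abelian group
$A$, then $\Ext^a_\F(I,F)=0$ for all $a\geq0$.
\end{lemma}

\begin{proof}
a) These are the Mac Lane cohomology groups of $\Z$, which are $\Z/j$ for
$a=2j>0$ and zero for odd $a$ \cite{fp}.

b) Forming constant functors is right adjoint to evaluation at $0$, both
operations are exact, and $I(0)=0$. This settles the constant case.

Next we recall Pirashvili's vanishing lemma: if $B$ is a bifunctor with
$B(L,0)=B(0,L)=0$, then $\Ext^*_\F(I,L\mapsto B(L,L))=0$. Indeed, by the
adjunction between direct sum and diagonal and the additivity of $I$, this group
is $\Ext^*_\F(I,B(-,0))\oplus\Ext^*_\F(I,B(0,-))$.

Write $\Z[L\otimes N]=\Z\oplus J(L)$, where $J(L)$ is the quotient by the
basis vector $e_0$. It has the basis $e_x$, $x\neq0$, and the natural
comultiplication $\Delta e_x=e_x\otimes e_x$. Consider the complex
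$$0\to J\to J^{\otimes2}\to J^{\otimes3}\to\cdots,\qquad
d=\sum_j(-1)^{j-1}\,1^{\otimes j-1}\otimes\Delta\otimes1^{\otimes r-j}
\text{ on }J^{\otimes r}.$$
For each $L$ it is contracted by applying $e_x\mapsto1$ to the first factor.
Thus $A\otimes J$ has a right resolution by the functors
$A\otimes J^{\otimes r}$, $r\geq2$, and Pirashvili's lemma applies to these
because $J(0)=0$.
\end{proof}

\begin{proposition}\label{nil}
If $X_0\subseteq X$ is defined by a nilpotent ideal, then
$\Ext^i_X(D,\G_m)\cong\Ext^i_{X_0}(D,\G_m)$ for all $i$.
\end{proposition}

\begin{proof}
We can assume that the ideal $\mathcal J$ has square zero. The kernel $K$ of
$\G_{m,X}\to\G_{m,X_0}$ has
$H^b(X[L\otimes N],K)=H^b(X,\mathcal J)\otimes\Z[L\otimes N]$. Hence
$\Ext^*_X(D,K)=0$ by \eqref{bd} and Lemma \ref{functor}.
\end{proof}

For a closed subscheme $Z\subseteq X$, let
$\G_{m,X,Z}=\ker(\G_{m,X}\to\G_{m,Z})$ and
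$\E^i(X,Z)=\Ext^i_X(\G_m,\G_{m,X,Z})$. There is a long exact sequence
$$\cdots\to\E^{i-1}(Z)\to\E^i(X,Z)\to\E^i(X)\to\E^i(Z)\to\cdots,$$
so $\E^i(X,Z)$ is unchanged by nilpotent thickenings of $Z$.

\begin{proposition}\label{val}
If $B$ is integral over a strictly henselian valuation ring $V$, then
$\E^1(B)=\E^2(B)=0$.
\end{proposition}

\begin{proof}
The ring $B$ is a filtered colimit of finite products of strictly henselian
local rings. By \eqref{one}, $\E^1(B)=0$ and $\Ext^1_B(\mu_n,\G_m)=0$. The
Kummer sequence in the first variable shows that $\E^2(B)$ is torsion free.

Assume first that $B$ is a valuation ring, and let $Y=\Spec B[L]$. Then
$\O(Y)^\times=B^\times\oplus L$, and $\Pic Y=0$ because $B[L]$ is a GCD domain.
By \eqref{bd} and Lemma \ref{functor}, it suffices to show that $H^2(Y,\G_m)$
is torsion. We check that it injects into the Brauer group of the function
field (compare \cite{guoliu}).

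Let $\mathcal G$ be a $\G_m$-gerbe on $Y$ which has a line bundle of weight $1$
over a dense affine open $U$. Descend to a noetherian subring of $B$, extend the
line bundle to a coherent sheaf of weight $1$, and pull back. This gives a
finitely presented extension $F$ on $\mathcal G$. \'Etale locally, $F$ is a
module over a smooth $B$-algebra. Its syzygies are torsion free, hence flat,
over $B$, so they are finitely presented by induction \cite[Tag 053E]{stacks}.
Since the fibers are regular, a high syzygy is projective by the fiberwise
criterion for flatness. Thus $F$ is perfect. The line bundle $\det F$ has weight
$1$ over $U$, hence everywhere, and $\mathcal G$ is trivial.

In general, suppose that $0\neq\alpha\in\E^2(B)$. By continuity and Zorn's lemma,
we can replace $B$ by a quotient and assume that $\alpha$ vanishes modulo every
nonzero ideal. Then $B$ is reduced by Proposition \ref{nil}.

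We claim that $\alpha$ stays nonzero in every finite extension $B\subseteq B'$
which has a nonzero ideal $\mathfrak c$ in common with $B$. Indeed, $\alpha$
lifts to $\E^2(B,B/\mathfrak c)$. The sheaves $(1+\mathfrak c)^\times$ for $B$
and for $B'$ agree on flat $B$-algebras, and finite direct images are exact. So
this group is $\E^2(B',B'/\mathfrak c)$ by \eqref{low}, and it injects into
$\E^2(B')$ because $\E^1(B'/\mathfrak c)=0$.

If $xy=0$ with $x,y\neq0$, the claim is contradicted by $B'=B/x\times B/y$ and
$\mathfrak c=(x,y)$. So $B$ is a domain. Applying the claim to the finite
birational extensions of $B$, we see that $\alpha$ is nonzero on the
normalization of $B$. This is the integral closure of a henselian valuation
ring $V/\mathfrak p$ in an algebraic field extension, hence a valuation ring,
contradicting the first case.
\end{proof}

We will use Artin approximation \cite[Tag 07QY]{stacks} in the following form.
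If $A$ is an excellent henselian local ring and $\Phi$ a continuous functor from
$A$-algebras to abelian groups, then
\begin{equation}\label{artin}
\Phi(A)\to\Phi(\hat A)\quad\text{is injective.}
\end{equation}
Indeed, an element of the kernel dies over a finitely generated subalgebra of
$\hat A$, and such an algebra has an $A$-algebra map to $A$.

\begin{lemma}\label{mu}
Let $A$ be an excellent strictly henselian local ring, and $k'$ a finite
extension of its residue field $k$. Then
$\Ext^i_A(\mu_n,\G_m)\to\Ext^i_{k'}(\mu_n,\G_m)$ is injective for all $i$.
\end{lemma}

\begin{proof}
By \eqref{artin} we can assume that $A$ is complete. For $R=A$ or
$R=A/\mathfrak m^r$, the rings $R[L/n]$ have no higher \'etale cohomology. So
$\Ext^*_R(\mu_n,\G_m)$ is the cohomology of the complex
$\Hom_\F(P_\bullet,L\mapsto R[L/n]^\times)$. The complex for $A$ is the limit of
those for $A/\mathfrak m^r$. The transition maps are surjective, and they are
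quasi-isomorphisms by Proposition \ref{nil}. Hence the groups for $A$ and $k$
agree. Finally $k'/k$ is purely inseparable, so all terms of the \v Cech nerve
of this fppf cover are nilpotent thickenings of $\Spec k'$. By Proposition
\ref{nil} and the \v Cech spectral sequence, the groups for $k$ and $k'$ agree.
\end{proof}

\section{Blow-ups}

Let $X$ be noetherian, and $\pi:X'\to X$ the blow-up of an ideal $\I$. By
Serre's theorems \cite[III 2.2.1, 2.3.1]{ega}, after replacing $\I$ by a power
we have
\begin{equation}\label{good}
\I^n\xrightarrow{\ \sim\ }R\pi_*(\I^n\O_{X'})\qquad\text{for all }n\geq1.
\end{equation}
This condition is preserved by flat base change.

\begin{proposition}\label{local}
Let $X$ be of finite type over $\Z$ or over a field. Assume \eqref{good}, and
let $Z=V(\I)$. On the small \'etale site of every $X[L]$ we have
$$\pi_*\G_{m,X',Z'}=\G_{m,X,Z},\qquad
R^1\pi_*\G_{m,X',Z'}=R^2\pi_*\G_{m,X',Z'}=0.$$
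\end{proposition}

\begin{proof}
This is clear away from $Z$. So we can replace $X$ by the spectrum of a strict
local ring $A$ of $X[L]$ at a point over $Z$. Then $\I$ is contained in the
maximal ideal, and the first statement follows from $H^0(X',\I\O_{X'})=\I$.
Let $\mathcal N_n=\I^n\O_{X'}/\I^{n+1}\O_{X'}$. By \eqref{good},
$H^j(Z',\mathcal N_n)=0$ for $j,n\geq1$.

A class in $H^1(X',\G_{m,X',Z'})$ is a line bundle $\mathcal L$ with a
trivialization on $Z'$. Since $\I\O_{X'}$ is ample,
$H^1(X',\mathcal L\otimes\I^n\O_{X'})=0$ for large $n$. As
$\mathcal L\otimes\mathcal N_n\cong\mathcal N_n$, descending induction gives the
same for $n=1$. So the trivialization lifts to a section of $\mathcal L$. Its
zero locus misses the closed fiber, hence is empty, and the class is trivial.

A class in $H^2(X',\G_{m,X',Z'})$ is a $\G_m$-gerbe $\mathcal G$ with a section
over $Z'$, and it is trivial if this section extends to $X'$. By \eqref{artin}
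we can assume that $A$ is complete. The obstructions to extending the section
over the successive thickenings $Z'_n$ of $Z'$ lie in the groups
$H^2(Z',\mathcal N_n)=0$. Now $X'$ is proper over the $\I$-adically complete
noetherian ring $A$, and $\mathcal G$ is an algebraic stack of finite type over
$A$ with affine diagonal. In this situation
$\Hom_A(X',\mathcal G)\cong\varprojlim\Hom_A(Z'_n,\mathcal G)$ as groupoids
\cite[Thm.~7.4]{bhl}, \cite[\S3]{km}, and likewise with $X'$ in place of
$\mathcal G$. So the section extends to $X'$.
\end{proof}

\begin{corollary}\label{excision}
For every abstract blow-up of schemes of finite type over $\Z$, the map
$\E^i(X,Z)\to\E^i(X',Z')$ is bijective for $i\leq2$ and injective for $i=3$.
\end{corollary}

\begin{proof}
If $\pi$ is the blow-up of an ideal with support $Z$, then we can assume
\eqref{good} and $Z=V(\I)$ by Proposition \ref{nil}. The statement follows from
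Proposition \ref{local} and \eqref{low}, applied to the cone of
$\G_{m,X,Z}\to R\pi_*\G_{m,X',Z'}$.

In general, $X'$ is dominated by the blow-up $X''$ of $X$ in an ideal $\I$ with
support $Z$ \cite[Tag 081T]{stacks}. Then $X''$ is also the blow-up of $X'$ in
$\I\O_{X'}$: the universal properties give $X$-morphisms in both directions,
which are inverse to each other on the schematically dense open $X-Z$. Now
apply the first case to $X''\to X$ and to $X''\to X'$.
\end{proof}

Write $\Z(X)$ for the free abelian sheaf on $X$. For a morphism $Y\to X$ and a
complex $K$, let $H^i(X,Y;K)$ be the group of maps from the cone of
$\Z(Y)\to\Z(X)$ to $K[i]$ in the derived category. For an abstract blow-up over
a noetherian base,
\begin{equation}\label{ehexc}
H^i_\eh(X,Z;K)\cong H^i_\eh(X',Z';K)\qquad\text{for all }i.
\end{equation}
Indeed, $X'(V)-Z'(V)\to X(V)-Z(V)$ is bijective for every valuation ring $V$,
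so $\Z(X')/\Z(Z')\to\Z(X)/\Z(Z)$ is an isomorphism on eh-stalks.

\begin{lemma}\label{descent}
Let $K$ be a bounded below complex of \'etale sheaves over a noetherian base.
Assume that, for all abstract blow-ups, $H^i(X,Z;K)\to H^i(X',Z';K)$ is
bijective for $i\leq m$ and injective for $i=m+1$. Then
$H^i(X,K)\cong H^i_\eh(X,K)$ for $i\leq m$ and all $X$.
\end{lemma}

\begin{proof}
Let $\epsilon$ be the change of topology, and $G$ the cone of
$K\to R\epsilon_*\epsilon^*K$, so that $\epsilon^*G=0$. By \eqref{ehexc} and the
four lemma, $H^i(X,Z;G)\to H^i(X',Z';G)$ is injective for $i\leq m$. We show by
induction that the presheaf $H^i(-,G)$ vanishes for $i\leq m$.

Assume that it vanishes in lower degrees. Then $H^i(-,G)$ is an \'etale sheaf.
A class in $H^i(X,G)$ which dies on $Z$ and on $X'$ lifts to $H^i(X,Z;G)$, and
the lift maps to zero in $H^i(X',Z';G)\subseteq H^i(X',G)$. So the class is
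zero. Thus $H^i(-,G)$ is separated for the eh-topology, and it vanishes because
its eh-sheafification does.
\end{proof}

By proper base change, the Lemma applies for all $m$ to the pull-back $F$ of a
torsion sheaf on the small \'etale site of the base. Hence
\begin{equation}\label{tors}
H^i_\et(X,F)\cong H^i_\eh(X,F)\qquad\text{for all }i.
\end{equation}

\begin{proof}[Proof (Theorem \ref{ext} a)]
By continuity it suffices to construct a natural isomorphism for schemes of
finite type over $\Z$. Let $C=R\HOM(\G_m,\G_m)$, so that $H^i(X,C)=\E^i(X)$ and
$H^i(X,Z;C)=\E^i(X,Z)$. The identity of $\G_m$ gives a map $\Z\to C$, and we
obtain
\begin{equation}\label{zigzag}
\E^i(X)\longrightarrow H^i_\eh(X,C)\longleftarrow H^i_\eh(X,\Z).
\end{equation}
The first map is bijective for $i\leq2$ by Corollary \ref{excision} and Lemma
\ref{descent}. The stalk of $\mathcal H^jC$ at a strictly henselian valuation
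ring $V$ is $\E^j(V)$. By \eqref{one} and Proposition \ref{val}, this is
$\Z,0,0$ for $j=0,1,2$. Thus $\tau_{\leq2}\epsilon^*C=\Z$, and the second map
is bijective for $i\leq2$ as well.
\end{proof}

\section{The torus}

Let $T$ be a noetherian $S$-scheme, and $X_T\to T'\xrightarrow{g}T$ the Stein
factorization. Let $Q$ be the cone of $Rg_*\G_m\to Rf_*\G_m$. We have
$R^jg_*\G_m=0$ for $j>0$, and $g_*\G_m=f_*\G_m$ on flat $T$-schemes. So
\eqref{low} gives
\begin{equation}\label{cone}
\Ext^1_T(D,Q)=\Hom_T(D,\Pic_{X/S}).
\end{equation}
Together with \eqref{one}, this yields an exact sequence
\begin{multline}\label{five}
H^1(T',N)\hookrightarrow H^1(X_T,N)\xrightarrow{\theta}\Hom_T(D,\Pic_{X/S})\\
\to\Ext^2_{T'}(D,\G_m)\to\Ext^2_{X_T}(D,\G_m).
\end{multline}

\begin{proof}[Proof (Theorem \ref{main}, except for the flat case of b)]
The statements are \'etale local on $S$ and additive in $M$, so we can assume
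that $M=\mu_n$ or $M=\G_m$. Every proper morphism is a cofiltered limit of
proper morphisms of schemes of finite type over $\Z$, with affine transition
maps \cite[Tag 0A0P]{stacks}. Both sides commute with such limits; for the right
side note that $\Hom_T(M,\Pic_{X/S})$ is the kernel of a map
$\Pic_{X/S}(M_T)\to\Pic_{X/S}(M_T^2)$. So we can assume that $S$ is of finite
type over $\Z$.

Let $M=\mu_n$, and let $T$ be a strict localization of an $S$-scheme of finite
type. Then $T'$ is a disjoint union of excellent strictly local schemes, and
$X_T\to T'$ is surjective. Restricting to closed points of $X_T$, Lemma \ref{mu}
shows that the last map in \eqref{five} is injective. As $H^1(T',\Z/n)=0$, the
map $\theta$ is bijective. This proves b) for finite $M$. Since
$R^1_\et f_*\Z/n$ comes from the small site by proper base change, it is an
eh-sheaf by \eqref{tors}, and a) follows for $\mu_n$.

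Let $M=\G_m$, and let $T$ be of finite type over $S$. The left side of
\eqref{cone} is $H^2(T',X_T;C)$. Applying the five lemma to \eqref{zigzag} for
$T'$ and $X_T$ in degrees $1$ and $2$, we get
$$\Hom_T(\G_m,\Pic_{X/S})\cong H^2_\eh(T',X_T;\Z)=H^1_\eh(T,Q'),$$
where $Q'$ is the cone of $Rg_*\Z\to Rf_*\Z$ in the eh-topology. We have
$g_*\Z=f_*\Z$ because $X_T\to T'$ is proper with geometrically connected fibers.
The sheaves $R^1g_*\Z$ and $R^2g_*\Z$ have zero eh-stalks by Theorem \ref{ext} a)
and Proposition \ref{val}. So $Q'$ is concentrated in degrees $\geq1$, and
$\mathcal H^1Q'$ is the first eh-direct image of $\Z$ under $f$. This is
$R^1_\eh f_*\Z$, because $H^1_\et(-,\Z)=H^1_\eh(-,\Z)$ by \eqref{one} and
Theorem \ref{ext} a). Hence
$$\Hom_T(\G_m,\Pic_{X/S})\cong H^0(T,R^1_\eh f_*\Z).$$
The isomorphism is natural in $T$. It is compatible with the maps from
$H^1(X_T,\Z)$, since these are the boundary maps of the pair $(T',X_T)$.
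\end{proof}

For a noetherian $S$-scheme $T$, write $\Y(T)=\Hom_T(\G_m,\Pic_{X/S})$ and
$F_n=R^1f_*\Z/\ell^n$. Let $\Lambda(T)\subseteq\varprojlim H^0(T,F_n)$ be the
group of integral elements. By the finite case of Theorem \ref{main},
restriction to the $\mu_{\ell^n}$ maps $\Y(T)$ to $\varprojlim H^0(T,F_n)$. The
image is integral because $\theta$ is bijective at geometric points. So we get
$$\rho:\Y(T)\to\Lambda(T),$$
and $\rho\theta$ is induced by $\Z\to\Z/\ell^n$. We have to show that $\rho$ is
bijective.

\begin{lemma}\label{lattice}
a) Let $Y$ be excellent. Then $H^1(Y,\Z)$ is free of finite rank, and
$H^1(Y,\Z)\otimes\Z_\ell$ is the subgroup of $H^1(Y,\Z_\ell)$ of classes which
vanish at the generic points. These classes vanish at all points.

b) Let $S$ be excellent and strictly local, with closed point $s$. If
$c\in H^1(X,\Z_\ell)$ vanishes at the generic points of $X$, and
$c_{\bar s}\in H^1(X_{\bar s},\Z)$, then $c\in H^1(X,\Z)$.
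\end{lemma}

\begin{proof}
a) Let $Y^\nu\to Y$ be the normalization, and $\Sigma$ the simplicial set of
connected components of its \v Cech nerve. It is finite in each degree. \'Etale
sheaves descend along finite surjections \cite[VIII 9.4]{sga4}, so for every
constant group $A$ the kernel of $H^1(Y,A)\to H^1(Y^\nu,A)$ is $H^1(\Sigma,A)$.
Now $H^1(-,\Z)$ vanishes on noetherian normal schemes, in particular on fields,
and $H^1(Y^\nu,\Z/\ell^n)$ injects into the cohomology of the generic points.
The claim follows from
$\varprojlim H^1(\Sigma,\Z/\ell^n)=H^1(\Sigma,\Z)\otimes\Z_\ell$.

b) For all $m$, the group $H^1(X,\Z)/m$ injects into
$H^1(X,\Z/m)=H^1(X_{\bar s},\Z/m)$, hence into $H^1(X_{\bar s},\Z)/m$. So
$H^1(X,\Z)$ is a direct summand of the lattice $H^1(X_{\bar s},\Z)$. It is
therefore the intersection of this lattice with $H^1(X,\Z)\otimes\Z_\ell$, and
we conclude by a).
\end{proof}

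The description by $\Sigma$ also shows that integrality at a point does not
depend on the choice of an algebraically closed field over it.

\begin{lemma}\label{open}
For $T$ noetherian and $c=(c_n)\in\varprojlim H^0(T,F_n)$, the set of points
where $c$ vanishes is open.
\end{lemma}

\begin{proof}
It suffices to show that if $T$ is integral and $c$ vanishes at the generic
point, then $c$ vanishes on a dense open \cite[$0_{\rm III}$ 9.2.6]{ega}. Choose
a dense open $U$ on which the constructible sheaf $F_1$ is locally constant. The
sequence $0\to F_1\to F_{n+1}\to F_n$ is exact. So if $c_n|_U=0$, then
$c_{n+1}|_U$ is a section of $F_1$ which vanishes generically, hence is zero.
\end{proof}

\begin{proposition}\label{flat}
If $S$ is excellent and strictly local and $f$ is flat, then
$\rho\theta:H^1(X,\Z)\to\Lambda(S)$ is bijective.
\end{proposition}

\begin{proof}
Let $c\in\Lambda(S)\subseteq H^1(X,\Z_\ell)$. By Lemma \ref{lattice} it suffices
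to show that $c$ vanishes at the generic point $x$ of each irreducible component
$W$ of $X$, taken with its reduced structure. Let $\eta=f(x)$ and
$d=\dim W_\eta$, and let $s$ be the closed point of $S$.

We first show that $W_s$ has pure dimension $d$ (compare \cite[IV 12.1]{ega}).
We can assume that $\eta\neq s$. Let $\zeta$ be a generic point of $W_s$. Choose
a discrete valuation ring $R$ and a map $\Spec R\to W$ with image $\{x,\zeta\}$.
It defines a section of $X_R$. Let $W'\subseteq W_R$ be the closure of an
irreducible component of the generic fiber which meets this section. The special
fiber of $W'$ has pure dimension $d$, and one of its generic points $\xi$ lies
over $\zeta$. As $W'$ is a component of $X_R$, the local ring of $X_R$ at $\xi$
has depth at most $1$. By flatness, $\xi$ is an associated point of the special
fiber of $X_R$. This fiber is obtained from $X_s$ by a field extension, so $\xi$
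is a generic point of the base change of $\overline{\{\zeta\}}$
\cite[IV 4.2.7]{ega}. Hence $\dim\overline{\{\zeta\}}=d$.

Let $z$ be a closed point of $W_s$. By the dimension formula,
$\dim\O_{W,z}=\dim f(W)+d$. Lift a system of parameters of $\O_{W_s,z}$ to
$\O_{W,z}$, and let $W_1$ be the closure in $W$ of a component through $z$ of
the zero locus of these $d$ elements. Then $W_1$ is quasi-finite over $S$ at
$z$, and $\dim W_1\geq\dim f(W)$. Since $S$ is henselian, $W_1$ is finite over
$S$, and therefore it surjects onto $f(W)$. Its generic point $w$ is a closed
point of $W_\eta$, and $c$ vanishes at $w$ because $W_1$ is strictly local.

Since $c$ is integral, there are a finite extension $K/k(\eta)$ and a class
$a\in H^1(X_K,\Z)$ such that $c-a$ vanishes on $X_{\bar K}$. Enlarging $K$, we
can assume that $w$ lifts to a rational point of a geometrically irreducible
component $W_2$ of $W_K$. On $W_2$ the class $c-a$ comes from $H^1(K,\Z_\ell)$
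and vanishes at this point, so it is zero. Thus $c$ vanishes at the generic
point of $W_2$, which is finite over $x$. As $H^1(k(x),\Z_\ell)$ is torsion
free, $c$ vanishes at $x$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{fibers})]
Both $\Y$ and $\Lambda$ are \'etale sheaves, and $\Y$ is continuous. So
injectivity of $\rho$ can be checked on strict localizations. By Lemma
\ref{open}, so can the property that a given $c\in\Lambda(S)$ lies in the image.

a) Assume that $S$ is excellent. Let $y\in\Y(S)$ with $\rho(y)=0$. By Theorem
\ref{main} a), there is an eh-cover $T\to S$ on which $y=\theta(a)$. On each
strict localization of $T$ we have $a=0$ by Lemma \ref{lattice} a). Hence $y=0$.
So $\rho$ is injective on all $S$-schemes of finite type. Since $\Y$ and the
$F_n$ are eh-sheaves, lying in the image of $\rho$ is an eh-local property.

Let $c\in\Lambda(S)$. By noetherian induction, we can assume that $c$ lies in
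the image over every proper closed subscheme of $S$, and that $S$ is integral.
By flattening \cite[I 5.2.2]{rg}, there is a blow-up $\tilde S\to S$ with center
$Z\neq S$ such that the strict transform $X_1$ of $X$ is flat over $\tilde S$.
As a set, $X_{\tilde S}$ is the union of $X_1$ and $X_Z\times_S\tilde S$.

By induction, $c|_Z$ comes from
$\Hom_Z(\G_m,\Pic_{X_Z/Z})=\Hom_S(\G_m,\Pic_{X_Z/S})$. We apply Theorem
\ref{main} a) to the proper morphism $X_Z\to S$, and find an eh-cover
$T\to\tilde S$ over which the restriction of $c$ to $X_Z$ comes from
$H^1(X_Z\times_ST,\Z)$. Let $T^{sh}$ be a strict localization of $T$. Then the
class $c\in H^1(X_{T^{sh}},\Z_\ell)$ vanishes at all points over $X_Z$. By
Proposition \ref{flat}, it also vanishes at all points over $X_1$. So it comes
from $H^1(X_{T^{sh}},\Z)$ by Lemma \ref{lattice} b). Thus $c$ lies in the image
of $\rho$ over the eh-cover $\{T,Z\}$ of $S$.

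b) In general we can assume that $S$ is strictly local. Write $S=\varprojlim S_j$,
where the $S_j$ are strict localizations of schemes of finite type over $\Z$,
the transition maps are local, and $f$ is defined over $S_0$. By proper base
change, the groups $\varprojlim_nH^0(-,F_n)$ are the same for $S$ and all $S_j$.
By a) and continuity, it remains to show that each $c\in\Lambda(S)$ lies in some
$\Lambda(S_j)$.

Let $\Omega\subseteq S_0$ be the set of points where $c$ is integral. For
$t\in\Omega$, the class $c_{\bar t}$ spreads out to a class $a\in H^1(X_T,\Z)$,
with $T$ integral, of finite type and dominant over $\overline{\{t\}}$. By Lemma
\ref{open}, $c=a$ over a dense open of $T$. Hence $\Omega$ contains a dense open
of $\overline{\{t\}}$, so $\Omega$ is open in the constructible topology. Its
complement has empty preimage in $S$. By compactness of the constructible
topology, it has empty preimage in some $S_j$.
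\end{proof}

\begin{proof}[Proof (Theorem \ref{main} b, flat case)]
As before we can assume that $M=\G_m$, and that $S$ is of finite type over $\Z$,
since a flat proper morphism of finite presentation descends to such a base. On
a strict localization of an $S$-scheme of finite type, $\rho\theta$ is bijective
by Proposition \ref{flat} and $\rho$ is bijective by Theorem \ref{fibers}. So
$\theta$ is bijective on all \'etale stalks.
\end{proof}

\begin{corollary}
If $S$ is noetherian and $f$ is proper, then $\Hom_S(\G_m,\Pic_{X/S})$ is free
of finite rank.
\end{corollary}

\begin{proof}
Stratify $S$ by finitely many integral schemes on which $F_1$ is locally
constant. By the proof of Lemma \ref{open}, $\Lambda(S)$ injects into the sum of
the lattices $H^1(X_{\bar\eta},\Z)$ at their generic points.
\end{proof}

\example Properness is needed in Theorem \ref{main}. Let $k$ be algebraically
closed of characteristic $\neq2$, and let $X$ be obtained from $\G_m$ by
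identifying $1$ and $-1$. For $T$ smooth and connected over $k$, the
Mayer--Vietoris sequence gives
$\Pic(X\times T)=\Pic(T)\oplus\O(T)^\times/\{\pm1\}$. So
$\Pic_{X/k}=\G_m/\{\pm1\}$ on smooth schemes. A generator of $H^1(X,\Z)=\Z$ is
sent by $\theta$ to the quotient map, up to sign. This is twice a generator of
$\Hom_k(\G_m,\G_m/\{\pm1\})$.

\section{Higher degrees}

In this section $k$ is algebraically closed. We use that $H^b(Y,\G_m)$ is
torsion for $b\geq2$ if $Y$ is regular \cite[Prop.~1.4]{brauer}, and that the
Picard functor of a proper $k$-scheme is a group scheme locally of finite type
\cite{murre}. The following is a version of a result of Breen \cite{breen}.

\begin{lemma}\label{group}
Let $G$ be a commutative group scheme locally of finite type over $k$. Then
$\Ext^a_\F(I,L\mapsto H^b(k[L],G))$ is torsion unless $a=b=0$. In particular,
$\Ext^a_k(\G_m,G)$ is torsion for $a>0$.
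\end{lemma}

\begin{proof}
We can replace $G$ by $G^{\rm red}$. We show that $H^b(k[L],G)$ is torsion for
$b>0$, and that $\Ext^a_\F(I,L\mapsto G(k[L]))$ is torsion for $a>0$. This pair
of statements is stable under extensions of smooth groups. By Chevalley's
theorem we can assume that $G$ is $\G_a$, $\G_m$, an abelian variety, or
constant. For $\G_a$ and $\G_m$ the statements follow from Lemma \ref{functor},
since $k[L]^\times=k^\times\oplus L$ and $\Pic k[L]=0$.

In the other two cases $G(k[L])=G(k)$ is a constant functor. Moreover
$G=j_*j^*G$ on the small \'etale site of $\Spec k[L]$, where $j$ is the inclusion
of the generic point; for abelian varieties this is Weil's extension theorem.
The higher cohomology is then torsion by the Leray spectral sequence for $j$,
because higher Galois cohomology is torsion.
\end{proof}

Fix $i\geq2$. Choose a form $g(x_0,\dots,x_i)$ of degree $i+2$ such that
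$g\,x_0\cdots x_i=0$ is a simple normal crossing divisor in $\P^i$, and let
\begin{equation}\label{monoid}
X=\{t\,x_0\cdots x_i=g(x)\}\subseteq\P^{i+1}.
\end{equation}
By the Jacobian criterion, $X$ is smooth away from the point $v$ given by $x=0$.
Hence it is a normal variety of dimension $i$.

\begin{lemma}\label{res}
There is an ideal supported at $v$ whose blow-up $\pi:X'\to X$ is smooth.
\end{lemma}

\begin{proof}
Blow up $v$. In the chart $t=1$, $x=sy$ with one $y_a$ equal to $1$, the equation
becomes $y_0\cdots y_i=s\,g(y)$. The exceptional divisor has the components
$E_j=\{s=y_j=0\}$. Near each singular point the equation has the form
$\prod_{j\in J}y_j=sw$. Here $s,w,(y_j)_{j\in J}$ are part of a regular system
of parameters of a smooth ambient variety, and $J$ indexes the $E_j$ through
the point.

Now blow up $E_0$, then the strict transform of $E_1$, and so on. These steps
change nothing at smooth points. Blowing up $E_j$ for $j\in J$ gives a smooth
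chart $y_j=sy'$, and a chart $s=y_js'$ with an equation of the same form for
$J-\{j\}$. So the variety is smooth after the last step. All centers lie over
$v$, hence the composition is the blow-up of an ideal supported at $v$
\cite[Tag 080B]{stacks}.
\end{proof}

\example Flatness is needed in Theorem \ref{main} b). For $i=2$ the first
blow-up is already smooth, and $\pi^{-1}(v)$ is a triangle of lines. The sheaves
$R^1\pi_*\Z/\ell^n$ are supported at $v$, so Theorem \ref{fibers} gives
$$\Hom_X(\G_m,\Pic_{X'/X})=H^1(\pi^{-1}(v),\Z)=\Z.$$
But $H^0(X,R^1_\et\pi_*\Z)=0$, because every scheme \'etale over $X'$ is normal.

\begin{proof}[Proof (Theorem \ref{ext} b)]
Let $X$ be as in \eqref{monoid}, with $i\geq3$. We first show that $\E^i(X)$ is
torsion. Consider the Leray spectral sequence
$$\Ext^a_X(\G_m,R^b\pi_*\G_m)\Rightarrow\E^{a+b}(X').$$
The abutment is torsion in positive degrees by \eqref{bd} and Lemma
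\ref{functor}. Indeed, $\O(X'[L])^\times=k^\times\oplus L$, the functor
$\Pic(X'[L])=\Pic(X')$ is constant, and the higher cohomology groups are torsion.

On the small sites of the $X[L]$ we have $\pi_*\G_m=\G_m$ by normality, and
$R^b\pi_*\G_m$ is torsion for $b\geq2$. So the row $b=0$ is $\E^a(X)$, and the
rows $b\geq2$ are torsion. Choose the ideal in Lemma \ref{res} so that
\eqref{good} holds, and let $Z$ be its zero scheme. By Proposition \ref{local},
$R^1\pi_*\G_m=R^1\pi_*\G_{m,Z'}$ on these sites. This is the sheaf $\Pic_{Z'/k}$,
placed on $v\times\Spec k[L]$. By \eqref{bd} and Lemma \ref{group}, the row $b=1$
is torsion for $a\geq1$. Thus all differentials into $\E^i(X)$ have torsion
source, and $\E^i(X)$ is torsion.

Next we find an element of infinite order in $H^i_\eh(X,\Z)$. Let $\ell$ be a
prime invertible in $k$, and $A=\Z/\ell^n$. The open set
$U=\{x_0\cdots x_i\neq0\}$ of $X$ is isomorphic to $\G_m^i$. Its complement $B$
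is the cone with vertex $v$ over $B_0=\{x_0\cdots x_i=g=0\}\subseteq\P^i$.

Since $\P^i-B_0$ is smooth and a union of two affine opens,
$H^{i-2}_c(\P^i-B_0,A)=0$. So $H^{i-3}(\P^i,A)\to H^{i-3}(B_0,A)$ is surjective.
Now $\P^{i+1}-v$ is a line bundle over $\P^i$ which restricts to $B-v$ over
$B_0$. It follows that $H^{i-1}(\P^{i+1},A)\to H^{i-1}(B,A)$ is surjective. This
map factors through $H^{i-1}(X,A)$, hence $H^i_c(U,A)\to H^i(X,A)$ is injective.

Let $u\in H^1(\P^1,\{0,\infty\};\Z)$ be the boundary of
$(0,1)\in H^0(\{0,\infty\},\Z)$. Its $i$-fold exterior power lies in
$H^i((\P^1)^i,(\P^1)^i-U;\Z)$, and by the K\"unneth formula it reduces to a
generator of $H^i_c(U,A)\cong A$. The closure of $U$ in $X\times(\P^1)^i$ is an
abstract blow-up of both factors. So \eqref{ehexc} transports this class to
$H^i_\eh(X,B;\Z)$. Its image in $H^i_\eh(X,\Z)$ reduces to an element of order
$\ell^n$ in $H^i_\eh(X,A)=H^i_\et(X,A)$ for every $n$, where we use
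\eqref{tors}. Hence it has infinite order.
\end{proof}

Finally, we obtain the analogue of Geisser's theorem for the Brauer functor.

\begin{corollary}
If $p:X\to\Spec k$ is proper, then there is a natural isomorphism
$$\Hom_k(\G_m,R^2p_*\G_m)\otimes\Q\cong H^2_\eh(X,\Z)\otimes\Q.$$
The corresponding statement fails in every degree $i\geq3$.
\end{corollary}

\begin{proof}
In the spectral sequence $\Ext^a_k(\G_m,R^bp_*\G_m)\Rightarrow\E^{a+b}(X)$, the
terms with $b\leq1$ and $a\geq1$ are torsion by Lemma \ref{group}. So the
isomorphism follows from Theorem \ref{ext} a).

For $i\geq3$, take $X$ as in \eqref{monoid}, and work on the small \'etale site
of $\G_{m,k}$. In the spectral sequence
$R^ap_*R^b\pi_*\G_m\Rightarrow R^{a+b}(p\pi)_*\G_m$, the rows $b\geq2$ and the
abutment in degree $i$ are torsion. Moreover $R^{i-2}p_*R^1\pi_*\G_m=0$, because
$R^1\pi_*\G_m$ is supported over $v$. So $R^ip_*\G_m$ is torsion on this site.
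Hence $\Hom_k(\G_m,R^ip_*\G_m)$ is torsion, whereas $H^i_\eh(X,\Z)$ is not.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bhl} B.~Bhatt, D.~Halpern-Leistner, Tannaka duality revisited,
Adv. Math. 316 (2017).

\bibitem{bouis} T.~Bouis, Weibel vanishing and the projective bundle formula for
mixed characteristic motivic cohomology, arXiv:2507.16501.

\bibitem{breen} L.~Breen, Extensions of abelian sheaves and Eilenberg--MacLane
algebras, Invent. Math. 9 (1969).

\bibitem{em} E.~Elmanto, M.~Morrow, Motivic cohomology of equicharacteristic
schemes, arXiv:2309.08463.

\bibitem{fp} V.~Franjou, T.~Pirashvili, On the Mac Lane cohomology for the ring
of integers, Topology 37 (1998).

\bibitem{gk} O.~Gabber, S.~Kelly, Points in algebraic geometry,
J. Pure Appl. Algebra 219 (2015); arXiv:1407.5782.

\bibitem{eh} T.~Geisser, Arithmetic cohomology over finite fields and special
values of $\zeta$-functions, Duke Math. J. 133 (2006).

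\bibitem{geisser} T.~Geisser, The affine part of the Picard scheme,
Compos. Math. 145 (2009); corrected version arXiv:0704.0479.

\bibitem{brauer} A.~Grothendieck, Le groupe de Brauer II, in: Dix expos\'es sur
la cohomologie des sch\'emas, North-Holland, 1968.

\bibitem{ega} A.~Grothendieck, J.~Dieudonn\'e, \'El\'ements de g\'eom\'etrie
alg\'ebrique, Publ. Math. IH\'ES (1960--1967).

\bibitem{guoliu} N.~Guo, F.~Liu, Purity and quasi-split torsors over Pr\"ufer
bases, J. \'Ec. polytech. Math. 11 (2024).

\bibitem{kst} M.~Kerz, F.~Strunk, G.~Tamme, Algebraic $K$-theory and descent for
blow-ups, Invent. Math. 211 (2018).

\bibitem{km} A.~Kresch, S.~Mathur, Formal GAGA for gerbes, arXiv:2305.19114.

\bibitem{murre} J.~P.~Murre, On contravariant functors from the category of
preschemes over a field into the category of abelian groups,
Publ. Math. IH\'ES 23 (1964).

\bibitem{raynaud} M.~Raynaud, Sp\'ecialisation du foncteur de Picard,
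Publ. Math. IH\'ES 38 (1970).

\bibitem{rg} M.~Raynaud, L.~Gruson, Crit\`eres de platitude et de
projectivit\'e, Invent. Math. 13 (1971).

\bibitem{rr} G.~Ribeiro, Z.~Rosengarten, Extensions of abelian schemes and the
additive group, arXiv:2506.17393.

\bibitem{scholze} P.~Scholze, Lectures on condensed mathematics (joint work with
D.~Clausen), Bonn, 2019.

\bibitem{sga3} SGA 3, Sch\'emas en groupes, Lecture Notes in Math. 151--153.

\bibitem{sga4} SGA 4, Th\'eorie des topos et cohomologie \'etale des sch\'emas,
Lecture Notes in Math. 269, 270, 305.

\bibitem{sga7} SGA 7 I, Groupes de monodromie en g\'eom\'etrie alg\'ebrique,
Lecture Notes in Math. 288.

\bibitem{stacks} The Stacks Project, \texttt{stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
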